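\documentclass[11pt,a4paper]{amsart}
\usepackage[centering,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Thin Monodromy in $\mathrm{O}(5)$ by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bajpai and Nitsche proved that 21 orthogonal hypergeometric groups of degree five, 12 of type $O(3,2)$ and 9 of type $O(4,1)$, are free or amalgamated products and hence thin. Their proof uses a separate computer-generated cone for each group. We give a short proof that needs no computer. It uses one ping-pong table, cut out of the null cone of the invariant form by three linear inequalities, with two more inequalities for a single group. The verification comes down to the signs of the coefficients of one rational function.
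\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha,\beta\in\mathbb{Q}^5$ and $\theta=z\frac{d}{dz}$. The hypergeometric group $\Gamma(\alpha,\beta)$ is the monodromy group of the differential operator
\[
z\prod_{j=1}^5(\theta+\alpha_j)-\prod_{j=1}^5(\theta+\beta_j-1)
\]
on $\mathbb{CP}^1\setminus\{0,1,\infty\}$. Put
\[
f(x)=\prod_{j=1}^5(x-e^{2\pi i\alpha_j}),\qquad g(x)=\prod_{j=1}^5(x-e^{2\pi i\beta_j}),
\]
and assume that these polynomials are coprime. Levelt's theorem \cite[Thm.~3.5]{BH} then identifies $\Gamma(\alpha,\beta)$ with the group generated by the companion matrices $A$ of $f$ and $B$ of $g$. We regard $A$ and $B$ as multiplication by $x$, modulo $f$ and modulo $g$ respectively, on the polynomials of degree at most four. For integral $f$ and $g$ we obtain a subgroup of $\mathrm{GL}(5,\mathbb{Z})$, and Sarnak~\cite{Sa} asked how large it is.

\begin{defn}
A subgroup of $\mathrm{GL}(5,\mathbb{Z})$ is arithmetic if its index in the integer points of its Zariski closure is finite, and thin if this index is infinite.
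\end{defn}

The primitive integral groups of degree five are listed by Bajpai and Singh~\cite{BS}, following Beukers and Heckman \cite[Thms.~4.3, 4.5, 6.5]{BH}. Each infinite one preserves a non-degenerate symmetric bilinear form, which is rational after scaling, and is Zariski dense in the orthogonal group of that form. The group has \emph{type} $O(3,2)$ or $O(4,1)$ according to the signature of the form up to sign. Many groups of type $O(3,2)$ are arithmetic~\cite{V,Si,BS}, while Fuchs, Meiri and Sarnak~\cite{FMS} found seven thin groups of type $O(4,1)$.

Bajpai and Nitsche~\cite{BN} determined the structure of 21 further groups, among them the group of the sextic Calabi--Yau 4-fold. Building on \cite{BT,BDN}, they produce for each group a polyhedral cone with up to 25 rays and check the ping-pong conditions by computer. For type $O(3,2)$, Filip has a different proof of thinness through variations of Hodge structure; see \cite[Rem.~1]{BN}, \cite[Sec.~5.4]{F} and the extension by Yu and Zhang~\cite{YZ}.

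\subsection{Results}
We give an elementary proof of the main theorem of~\cite{BN}.

\begin{thm}[Bajpai--Nitsche]\label{thm:main}
Let $G=\langle A,B\rangle$ be one of the 21 groups in Table~\ref{ta:groups}, and put $T=BA^{-1}$.
\begin{itemize}
\item If some power of $B$ equals $-I$, then $G=\langle\pm T\rangle\ast_{\pm I}\langle B\rangle$.
\item If no power of $B$ equals $-I$, then $G=\langle T\rangle\ast\langle B\rangle$.
\end{itemize}
\end{thm}

\begin{cor}
All groups in Table~\ref{ta:groups} are thin.
\end{cor}
\begin{proof}
The invariant form has a rational null vector, namely the vector $p$ of Section~\ref{sec:setup}. The unipotent radical of its stabilizer is a three-dimensional vector group defined over $\mathbb{Q}$. So every finite index subgroup of the integral orthogonal group contains $\mathbb{Z}^3$. But $G/(G\cap\{\pm I\})$ is a free product of two cyclic groups, and all abelian subgroups of such a product are cyclic.
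\end{proof}

\begin{rmk}
The proof of Theorem~\ref{thm:main} takes two things from the literature: the invariant form with its type, and the ping-pong lemma. Several ideas in it have precedents. The choice of the two factors and the use of the fixed vector of $A=TB$ come from \cite{BT,BDN,BN}. Frieden, G\'elinas and Soucy \cite[Secs.~2.3, 4.3]{FGS} treat one group of degree three with the analogues of the vectors $p,q,w$ below, and observe that their table can be restricted to the null cone. In type $O(3,2)$ our two halves are intervals for the partial cyclic order that Burelle and Treib~\cite{BuT} use to describe maximal representations. In type $O(4,1)$ they are essentially the ideal boundaries of two half-spaces, as for classical Schottky groups, and $-T$ is a Cartan involution as in~\cite{FMS}. What we add is one explicit vector $w$ that serves for all 21 groups, and the reduction of the theorem to the inequalities of Proposition~\ref{prop:m}.
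\end{rmk}

\begin{table}[htbp]
\small\renewcommand{\arraystretch}{1.5}
\caption{The 21 groups, numbered as in~\cite{BN}. Unprimed cases have type $O(3,2)$ and primed cases have type $O(4,1)$. The number $u$ is defined in~\eqref{eq:fg}. For Cases 10 and 11 we follow \cite[Sec.~4.1]{BN}; Table~1 of the 2022 preprint has $\frac23$ in place of $\frac13$.}\label{ta:groups}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\beta\ \backslash\ \alpha$ & $(0,0,0,0,0)$ & $(0,0,0,\frac16,\frac56)$ & $(0,0,0,\frac14,\frac34)$ & $(0,0,0,\frac13,\frac23)$\\
 & $u=-2$ & $u=-1$ & $u=0$ & $u=1$\\ \hline
$(\frac12,\frac12,\frac12,\frac12,\frac12)$ & 1 & & & \\ \hline
$(\frac12,\frac12,\frac12,\frac13,\frac23)$ & 2 & 11 & 10 & \\ \hline
$(\frac12,\frac12,\frac12,\frac14,\frac34)$ & 3 & & & $1'$\\ \hline
$(\frac12,\frac12,\frac12,\frac16,\frac56)$ & 4 & & & $2'$\\ \hline
$(\frac12,\frac13,\frac23,\frac16,\frac56)$ & 5 & & $4'$ & \\ \hline
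$(\frac12,\frac15,\frac25,\frac35,\frac45)$ & 6 & 12 & $5'$ & $3'$\\ \hline
$(\frac12,\frac18,\frac38,\frac58,\frac78)$ & 7 & $8'$ & $6'$ & \\ \hline
$(\frac12,\frac1{10},\frac3{10},\frac7{10},\frac9{10})$ & 8 & & & \\ \hline
$(\frac12,\frac1{12},\frac5{12},\frac7{12},\frac{11}{12})$ & 9 & $9'$ & $7'$ & \\ \hline
\end{tabular}
\end{table}

\section{The ping-pong setup}\label{sec:setup}

We use the ping-pong lemma in the following form.

\begin{thm}[{\cite[Prop.~III.12.4]{LS}}]\label{thm:pp}
Let $G_1,G_2$ be subgroups that generate a group $G$. Assume that $H=G_1\cap G_2$ is a proper subgroup of both, of index greater than two in at least one. If a $G$-set has disjoint, non-empty, $H$-invariant subsets $S_1,S_2$ with $(G_1\setminus H)S_2\subseteq S_1$ and $(G_2\setminus H)S_1\subseteq S_2$, then $G=G_1\ast_H G_2$.
\end{thm}

Let $V$ be the space of real polynomials of degree at most four. Throughout Table~\ref{ta:groups},
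\begin{equation}\label{eq:fg}
f(x)=(x-1)^3(x^2+ux+1),\qquad g(-x)=(1-x)h(x),
\end{equation}
where $-2\le u\le1$ and $h=1-ax+bx^2-ax^3+x^4$ is given in Table~\ref{ta:data}. Note that $f(0)=-1$ and $g(0)=1$. Since $TA=B$, the map $T$ fixes $x,x^2,x^3,x^4$ and sends $x^5-f$ to $x^5-g$. Therefore
\[
Ty=y-y(0)\,v,\qquad\text{where } v=g-f,\quad v(0)=2 .
\]
So $T$ is a reflection, and $v$ is orthogonal to its fixed hyperplane $\{y(0)=0\}$. We scale the invariant form so that $(y,v)=y(0)$ for all $y\in V$. Then $(v,v)=2$.

It is convenient to change signs and work with the isometries
\[
C=-B,\qquad R=-T,\qquad Ry=(y,v)v-y .
\]
Let $N$ be the order of $C$. By Table~\ref{ta:data} we have $5\le N\le\infty$. Congruences between indices are taken modulo $N$, and mean equality if $N=\infty$.

\begin{lem}\label{lem:sign}
The form has two negative squares in type $O(3,2)$, and four in type $O(4,1)$.
\end{lem}
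\begin{proof}
We have to show that the number of negative squares is even. Neither $A$ nor $C$ has an eigenvalue in $(-\infty,0]$, so their principal logarithms are real and skew-adjoint. Hence $R=CA^{-1}$ lies in the identity component of the orthogonal group. It therefore preserves the orientation of any maximal negative definite subspace that it leaves invariant. Such a subspace can be chosen in $v^\perp$, where $R=-I$, so its dimension is even.
\end{proof}

The ping-pong table is built from the vector
\[
w=x(x-1)(x^2+ux+1)\in V .
\]
For $j\in\mathbb{Z}$ put
\[
w_j=C^jw,\qquad m_j=(w_j,w),\qquad d_j=(w_j,v),\qquad \mu=m_1 .
\]
Then $(w_i,w_j)=m_{i-j}=m_{j-i}$. The map $C$ is multiplication by $-x$ modulo $g$, and $(2-x-x^{-1})w=-f$, which is congruent to $v$ modulo $g$. Thus
\begin{equation}\label{eq:v}
v=w_{-1}+2w+w_1,\qquad d_j=d_{-j}=m_{j-1}+2m_j+m_{j+1}.
\end{equation}
We have $d_0=w(0)=0$, and then $(v,v)=2$ gives $d_1=1$. In other words,
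\begin{equation}\label{eq:m012}
m_0=-\mu,\qquad m_1=\mu,\qquad m_2=1-\mu .
\end{equation}
Set $p=w+w_{-1}$ and $q=w+w_1$, so that $v=p+q$. By~\eqref{eq:m012},
\begin{equation}\label{eq:pq}
(p,p)=(q,q)=(p,w)=(q,w)=0,\qquad (p,q)=1 .
\end{equation}
It follows that $R$ exchanges $p$ and $q$ and sends $w$ to $-w$. Write $W=\{p,q\}^\perp$. This is a non-degenerate three-dimensional space that contains $w$. The two halves of the table are
\begin{align*}
X&=\{y\in V\mid (y,y)=0,\ (y,p)>0,\ (y,q)>0,\ (y,w)<0\},\\
Y&=\{y\in V\mid (y,y)=0,\ (y,p)>0,\ (y,q)>0,\ (y,w)>0\}=RX .
\end{align*}
They are non-empty. Indeed, by Lemma~\ref{lem:sign} the vectors of negative square form a non-empty open subset of $W$. So there is $z\in W$ with $(z,z)=-2$ and $(z,w)<0$, and then $v+z\in X$.

\begin{lem}\label{lem:reduce}
Theorem~\ref{thm:main} holds for $G$ if there is a non-empty set $X_0\subseteq X$ such that $C^jX_0\subseteq RX_0$ for all $j\not\equiv0$.
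\end{lem}
\begin{proof}
Take $G_2=\langle B\rangle$, $H=G_2\cap\{\pm I\}$ and $G_1=H\langle T\rangle$. The reflection $T$ fixes $x^4$ but not $Bx^4$, so it does not commute with $B$, and $G_1\cap G_2=H$. Since $C$ has the eigenvalue $1$, we have $B^j\in H$ exactly when $j\equiv0$. Thus $H$ has index $N>2$ in $G_2$.

Let $S_1=X_0\cup-X_0$ and $S_2=RS_1$. These sets are disjoint, because $(y,v)(y,w)$ is negative on $S_1$ and positive on $S_2$. They are exchanged by $\pm T$, and $B^jS_1\subseteq S_2$ for $j\not\equiv0$ by hypothesis. Now apply Theorem~\ref{thm:pp}.
\end{proof}

\begin{lem}\label{lem:point}
Suppose that $y\in X$ satisfies
\begin{equation}\label{eq:star}
(y,w_j)>0\qquad\text{for all } j\not\equiv0,\pm1 .
\end{equation}
Then $C^jy\in Y$ for all $j\not\equiv0$.
\end{lem}
\begin{proof}
The inequality in~\eqref{eq:star} also holds for $j\equiv\pm1$, since $w_1=q-w$ and $w_{-1}=p-w$. Hence $(y,w_j+w_{j+1})>0$ for $j\not\equiv-1,0$, and for $j\equiv-1,0$ this is part of the definition of $X$. The products of $C^{-j}y$ with $p$, $q$, $w$ are the products of $y$ with $w_{j-1}+w_j$, $w_j+w_{j+1}$, $w_j$. All three are positive when $j\not\equiv0$.
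\end{proof}

So it suffices to prove~\eqref{eq:star} for all $y\in X$, and then to take $X_0=X$. This works for every group except Case~$7'$, where we will use a smaller $X_0$.

\section{Computation}\label{sec:comp}

All the information we need about the individual groups is contained in the numbers $m_j$. They can be read off from the power series
\[
E(x)=\frac{x(1-ux+x^2)}{h(x)}=x+(a-u)x^2+\cdots .
\]

\begin{lem}\label{lem:series}
We have $\displaystyle\sum_{j\ge1}(m_{j+1}-m_{j-1})x^j=E(x)$ and $\displaystyle 2\mu=\frac{2+u}{h(-1)}$.
\end{lem}
\begin{proof}
For $y\in V$ we have $B^{-1}y=(y-y(0)g)/x$, that is, $y/g=(y,v)+x\,(B^{-1}y)/g$. Iteration gives $y/g=\sum_{j\ge0}(B^{-j}y,v)x^j$. Taking $y=w$ and replacing $x$ by $-x$, we get
\[
\sum_{j\ge0}d_jx^j=\frac{w(-x)}{g(-x)}=\frac{1+x}{1-x}\,E(x).
\]
Put $e_j=m_{j+1}-m_{j-1}$. Then $d_j-d_{j-1}=e_j+e_{j-1}$ by~\eqref{eq:v}, and $d_0=e_0=0$. Hence $(1-x)\sum_{j\ge0} d_jx^j=(1+x)\sum_{j\ge0} e_jx^j$, which proves the first formula. We also read off $d_2=2+a-u$.

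Since $(I-C)h(C)=g(B)=0$, the vector $o=w_{-2}-aw_{-1}+bw-aw_1+w_2$ is fixed by $C$. So $(o,v)=4(o,w)$ by~\eqref{eq:v}. The second formula follows from
\[
(o,v)=2d_2-2ad_1=4-2u,\qquad (o,w)=2m_2-2am_1+bm_0=2-\mu\,h(-1).\qedhere
\]
\end{proof}

\begin{table}[htbp]
\small\renewcommand{\arraystretch}{1.4}
\caption{Data for the nine rows of Table~\ref{ta:groups}, in the same order.}\label{ta:data}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$h$ & $h(-1)$ & largest $u$ & $N$ & $(1-x)/h$\\ \hline
$(1-x)^4$ & 16 & $-2$ & $\infty$ & $1/(1-x)^3$\\
$(1-x)^2(1-x+x^2)$ & 12 & $0$ & $\infty$ & $(1+x)(1+x+x^2)/(1-x^6)$\\
$(1-x)^2(1+x^2)$ & 8 & $1$ & $\infty$ & $(1+x)/(1-x^4)$\\
$(1-x)^2(1+x+x^2)$ & 4 & $1$ & $\infty$ & $1/(1-x^3)$\\ \hline\hline
$h$ & $h(-1)$ & largest $u$ & $N$ & $e_j$ for $1\le j<N/2$\\ \hline
$1+x^2+x^4$ & 3 & $0$ & 6 & $1,\ -u$\\
$1-x+x^2-x^3+x^4$ & 5 & $1$ & 10 & $1,\ 1-u,\ 1-u,\ 1$\\
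$1+x^4$ & 2 & $0$ & 8 & $1,\ -u,\ 1$\\
$1+x+x^2+x^3+x^4$ & 1 & $-2$ & 5 & $1,\ -1-u$\\
$1-x^2+x^4$ & 1 & $0$ & 12 & $1,\ -u,\ 2,\ -u,\ 1$\\ \hline
\end{tabular}
\end{table}

\begin{prop}\label{prop:m}
Except in Case~$7'$, we have $m_j\ge\mu\ge0$ and $m_j>0$ for all $j\not\equiv0,\pm1$.
\end{prop}
\begin{proof}
The coefficients $e_j$ of $E$ are non-negative for $j<N/2$. For finite $N$ they are listed in Table~\ref{ta:data}. For $N=\infty$ we write
\[
E(x)=x\,\bigl(1+(1-u)x+(2-u)(x^2+x^3+\cdots)\bigr)\,\frac{1-x}{h(x)} ,
\]
and the table shows that the last factor has non-negative coefficients as well. Thus $m_j\ge m_{j-2}$ for $2\le j\le N/2$. The sequence $m_j$ is even, and it has period $N$ when $N$ is finite. So it is enough to check the claim for
\[
m_2=1-\mu\qquad\text{and}\qquad m_3=\mu+e_2 .
\]
Outside Case~$7'$ the tables give $0\le2+u\le h(-1)$. Hence $0\le\mu\le\frac12$, which settles $m_2$. Next, $m_3\ge\mu$ because $e_2\ge0$. Finally, if $\mu=0$, then $u=-2$ and $m_3=a+2>0$, since $a\ge-1$ in every row.
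\end{proof}

In Case~$7'$ we have $u=0$ and $N=12$. Lemma~\ref{lem:series} gives $\mu=1$, and the last row of Table~\ref{ta:data} together with~\eqref{eq:v} gives
\begin{equation}\label{eq:seven}
(m_0,\dots,m_6)=(-1,1,0,1,2,1,3),\qquad (d_0,\dots,d_6)=(0,1,2,4,6,7,8).
\end{equation}
Here the conclusion of Proposition~\ref{prop:m} fails only for $j\equiv\pm2$.

\section{Verification}\label{sec:verify}

Both types are handled by the same standard fact about Lorentzian forms.

\begin{lem}\label{lem:lorentz}
Let $y_1,y_2,y_3$ have non-negative squares for a non-degenerate form with exactly one positive square. Then $(y_1,y_2)(y_2,y_3)(y_3,y_1)\ge0$.
\end{lem}
\begin{proof}
Choose coordinates $y_i=(t_i,\xi_i)$ in which $(y_i,y_k)=t_it_k-\xi_i\cdot\xi_k$. Replacing $y_i$ by $-y_i$ does not change the triple product, so we may assume that $t_i\ge|\xi_i|$ for all $i$. Then each factor is non-negative by the Cauchy--Schwarz inequality.
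\end{proof}

\subsection{Cases of type $O(3,2)$}
Here $W$ has exactly one negative square by Lemma~\ref{lem:sign}. Write $y'$ for the orthogonal projection of $y$ to $W$. By~\eqref{eq:pq}, all $y,z\in V$ satisfy
\begin{equation}\label{eq:split}
(y,z)=(y,p)(z,q)+(y,q)(z,p)+(y',z').
\end{equation}
Let $y\in X$ and $j\not\equiv0,\pm1$. By Proposition~\ref{prop:m},
\[
(w_j,p)=m_j+m_{j+1}>0,\qquad (w_j,q)=m_j+m_{j-1}>0 .
\]
We have $(y,y)=0$ and $(w_j,w_j)=(w,w)=-\mu\le0$. So~\eqref{eq:split} shows that $y'$, $w_j'$ and $w$ all have non-positive squares. Lemma~\ref{lem:lorentz}, applied to the negative of the form on $W$, yields
\[
(y',w)\,(w,w_j')\,(w_j',y')\le0 .
\]
The first factor is $(y,w)<0$ and the second is $m_j>0$. Hence $(y',w_j')\ge0$, and~\eqref{eq:split} gives $(y,w_j)>0$. This is~\eqref{eq:star}. By Lemmas~\ref{lem:point} and~\ref{lem:reduce}, Theorem~\ref{thm:main} holds in all twelve cases.

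\subsection{Cases of type $O(4,1)$}
Now $V$ has exactly one positive square. Every $y\in X\cup Y$ is null and has $(y,v)>0$. So Lemma~\ref{lem:lorentz}, applied to $y$, $r$ and $v$, gives
\begin{equation}\label{eq:future}
(y,r)\ge0\qquad\text{whenever } y\in X\cup Y,\quad (r,r)\ge0,\quad (r,v)>0 .
\end{equation}
Outside Case~$7'$, let $y\in X$ and $j\not\equiv0,\pm1$, and take $r=w+w_j$. Proposition~\ref{prop:m} gives
\[
(r,r)=2(m_j-\mu)\ge0,\qquad (r,v)=m_{j-1}+2m_j+m_{j+1}>0 .
\]
Therefore $(y,w_j)\ge-(y,w)>0$. This is~\eqref{eq:star}, and it proves Theorem~\ref{thm:main} in eight of the nine cases.

\subsubsection*{Case $7'$}
By~\eqref{eq:seven}, the argument just given still applies for $j\not\equiv0,\pm1,\pm2$. We add the two missing inequalities to the definition and put
\[
X_0=\{y\in X\mid (y,w_2)>0,\ (y,w_{-2})>0\}.
\]
This set contains $v+\sqrt2\,w$, again by~\eqref{eq:seven}, and all its points satisfy~\eqref{eq:star}.

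Let $y\in X_0$, $j\not\equiv0$ and $z=C^jy$. Then $z\in Y$ by Lemma~\ref{lem:point}. To see that $z\in RX_0$, it remains to show that $(z,Rw_k)>0$ for $k=\pm2$. Take $r=w_j+Rw_k$, where $Rw_k=2v-w_k$. Then
\[
(r,v)=d_j+2>0,\qquad (r,r)=2\,(2d_j-m_{j-k}-1).
\]
If $j\equiv\pm1$, then $d_j=m_{j-k}=1$. Otherwise $d_j\ge2$ and $m_{j-k}\le3$. In both cases $(r,r)\ge0$, so~\eqref{eq:future} gives
\[
(z,Rw_k)\ge-(z,w_j)=-(y,w)>0 .
\]
Thus $C^jX_0\subseteq RX_0$, and Lemma~\ref{lem:reduce} completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
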